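\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumitem}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coroll}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal H}
\newcommand{\TT}{\mathcal T}
\newcommand{\one}{\mathbf{1}}

\DeclareMathOperator{\bip}{Bip}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\cl}{cl}

\title[Embedding activities via greedy searches]{Embedding activities of hypergraphs and polymatroids via greedy searches}
\author{Claude}
\date{Autonomous unpublished manuscript}

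\begin{document}

\begin{abstract}
We prove T\'othm\'er\'esz's conjecture that the embedding activities coming from violet Jaeger trees give the two-variable Tutte polynomial of a hypergraph. Both the conjecture and her theorem on emerald Jaeger trees are special cases of a statement that needs neither a hypergraph nor an embedding: for every polymatroid, every greedy search of every lift yields a Crapo decomposition of $\Z^E$, and hence the Tutte polynomial.

The proof rests on an exact description of the information about a basis that can safely be used while its ordering of the ground set is being built. The resulting class of activities also contains the $\Delta$-activities of Courtiel.
\end{abstract}

\maketitle

\section{Introduction}

Tutte \cite{Tutte} introduced his polynomial as a sum over the spanning trees of a graph, in which each tree is weighted according to its active edges. Activity is measured against one ordering of the edges, shared by all the trees. Bernardi \cite{Bernardi} discovered that each tree may bring its own ordering: if the graph is embedded in an orientable surface, one can walk around the tree and list the edges as they are met. The resulting \emph{embedding activities} give the same polynomial.

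For a fixed ordering, activities were extended to hypergraphs and polymatroids by K\'alm\'an \cite{Kalman}. Bernardi, K\'alm\'an and Postnikov \cite{BKP} used them to define the two-variable Tutte polynomial $\TT_P(x,y)$ of a polymatroid $P\subset\Z^E$. They also showed that activities partition $\Z^E$ into cones, one for each basis, in analogy with Crapo's partition of the Boolean lattice \cite{Crapo}.

Embedding activities of hypergraphs were introduced by K\'alm\'an and T\'othm\'er\'esz \cite{KT}. Here a basis is a hypertree, that is, essentially a degree vector of a spanning tree of a bipartite graph, and one has to choose a tree with these degrees before one can walk around it. There are two natural choices, the emerald and the violet Jaeger tree. For emerald trees, the specialization $\TT_\HH(x,1)$ was recovered in \cite{KT}. T\'othm\'er\'esz \cite{T} then proved that emerald trees yield a Crapo decomposition and the full polynomial $\TT_\HH(x,y)$. She conjectured that violet trees give $\TT_\HH(x,y)$ as well \cite[Conjecture 5.2]{T}. (For an extension of embedding activities in a different direction, to quasi-trees of ribbon graphs, see \cite{PT}.)

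We prove this conjecture, together with the corresponding Crapo decomposition (Corollary \ref{cor:violet}). In fact, we show that the main theorem of \cite{T} remains true if the hypergraph, the embedding and the Jaeger rule are all discarded. Let $P$ be any polymatroid, obtained from another polymatroid $Q$ by adding up groups of coordinates. Given a basis $h$ of $P$, build a preimage of $h$ in $Q$ one coordinate at a time, always taking the best value that is still possible. The choice of the next coordinate and the meaning of ``best'' may depend in any way on the earlier steps. Order the groups according to when they were first touched. Theorem \ref{thm:main} says that these orderings always yield a Crapo decomposition and the polynomial $\TT_P(x,y)$.

Courtiel \cite{Courtiel} unified several notions of activity for graphs by means of decision trees. However, it was shown in \cite{T} that his $\Delta$-activities do not include the embedding activities of hypergraphs. We deduce Theorem \ref{thm:main} from a criterion, called admissibility, that covers both (Theorem \ref{thm:admissible} and Proposition \ref{prop:two_sided}). Admissible orderings are built in stages, and at each stage the criterion permits exactly those case distinctions that are safe for every continuation (Theorem \ref{thm:locality}). This falls short of classifying all Crapo decompositions: those of a very simple graph already correspond to the unique sink orientations of a cube, and some of them are not admissible (Proposition \ref{prop:cube}).

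Our method is different from that of \cite{T}, which analyzes sequences of edge exchanges between two Jaeger trees. We return to Tutte's device of swapping two consecutive elements of an ordering, which was applied to hypergraphs and polymatroids in \cite{Kalman,GJ}. We show that such a swap moves a point of $\Z^E$ from one cone to another only through exchanges that a tight set separates from all the earlier elements. A greedy search that has touched only these earlier elements cannot detect such an exchange. The final step, from a Crapo decomposition to the polynomial, is the one used in \cite{BKP} and \cite{T}.

Outline of the paper: Section \ref{sec:prelim} collects the background on polymatroids and hypergraphs. In Section \ref{sec:results} we state the main results and derive the conjecture from them. The Crapo decomposition is established in Section \ref{sec:proofs}. Section \ref{sec:representatives} determines which systems of representing trees can be combined with every way of walking through the graph. Section \ref{sec:Courtiel} treats Courtiel's activities and the limits of our criterion.

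\section{Preliminaries}\label{sec:prelim}

Throughout, $E$ is a nonempty finite set and $\one_e\in\Z^E$ is the unit vector of $e\in E$. For $c\in\Z^E$ and $A\subseteq E$ we put $c(A)=\sum_{e\in A}c(e)$. An \emph{ordering} is always a linear order, and partial orders are strict.

\subsection{Polymatroids and their activities}

We use the conventions of \cite{BKP}.

\begin{defn}[Polymatroid]
A \emph{polymatroid} is a finite nonempty set $P\subset\Z^E$, whose elements are called \emph{bases}, that satisfies the following \emph{exchange axiom}. If $h,h'\in P$ and $h(e)<h'(e)$, then some $f\in E$ has $h(f)>h'(f)$, $h+\one_e-\one_f\in P$ and $h'-\one_e+\one_f\in P$.
\end{defn}

The axiom implies that $h(E)$ is the same for all bases $h$.

\begin{defn}[Activities, Crapo interval]
Let $<$ be an ordering of $E$ and $h\in P$. The sets of \emph{internally} and \emph{externally active} elements are
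\begin{align*}
\Int_<(h)&=\{e\in E : h-\one_e+\one_f\notin P\text{ for all }f<e\},\\
\Ext_<(h)&=\{e\in E : h+\one_e-\one_f\notin P\text{ for all }f<e\}.
\end{align*}
Abbreviating these sets by $I$ and $J$, respectively, we define the \emph{weight} and the \emph{Crapo interval} of $h$ as
\begin{align*}
\wt_<(h)&=x^{|I-J|}\,y^{|J-I|}\,(x+y-1)^{|I\cap J|},\\
C_<(h)&=\{c\in\Z^E : c(e)\geq h(e)\text{ for }e\notin I,\ \ c(e)\leq h(e)\text{ for }e\notin J\}.
\end{align*}
\end{defn}

\begin{thm}[{\cite[Sections 4, 9 and 10]{BKP}}]\label{thm:BKP}
For any polymatroid $P$ and any ordering $<$ of $E$, the sets $C_<(h)$, $h\in P$, partition $\Z^E$. The polynomial $\TT_P(x,y)=\sum_{h\in P}\wt_<(h)$ does not depend on $<$.
\end{thm}

An \emph{ordering family} $(<_h)_{h\in P}$ assigns an ordering of $E$ to each basis. We say that it \emph{yields a Crapo decomposition} if the sets $C_{<_h}(h)$, $h\in P$, partition $\Z^E$.

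\subsection{Tight sets}

A set $A\subseteq E$ is \emph{tight} for $h\in P$ if $h(A)=\max_{b\in P}b(A)$. The next lemma is standard (see \cite{Murota} for the general theory), but it is quick to derive from the exchange axiom.

\begin{lemma}\label{lem:tight}
Let $P$ be a polymatroid and $h,h'\in P$.
\begin{enumerate}[label=(\roman*)]
\item\label{it:local} A set $A$ is tight for $h$ if and only if $h+\one_e-\one_f\notin P$ for all $e\in A$ and $f\notin A$.
\item\label{it:closure} For any $S\subseteq E$, the set
\[\cl_h(S)=\{f\in E: h+\one_e-\one_f\in P\text{ for some }e\in S\}\]
contains $S$ and is tight for $h$.
\item\label{it:product} If $A$ is tight for both $h$ and $h'$, then the vector that agrees with $h'$ on $A$ and with $h$ on $E-A$ is a basis.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{it:local} The condition is clearly necessary. Suppose that it holds but $A$ is not tight. Among the bases $b$ with $b(A)>h(A)$, take one nearest to $h$ in the $\ell_1$-distance. Some $e\in A$ has $h(e)<b(e)$. The element $f$ provided by the exchange axiom lies in $A$ by the condition. Thus $b-\one_e+\one_f$ is a basis that has the same sum on $A$ as $b$ and is nearer to $h$, a contradiction.

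\ref{it:closure} Taking $f=e$ shows that $S\subseteq\cl_h(S)$. By \ref{it:local}, it remains to prove that if $b=h+\one_e-\one_f$ and $b'=h+\one_f-\one_g$ are bases, then so is $h+\one_e-\one_g$. This is trivial unless $e,f,g$ are distinct. In that case $b(f)<b'(f)$, and $b$ exceeds $b'$ only at $g$ and $e$. By the exchange axiom, $b+\one_f-\one_g$ or $b'-\one_f+\one_e$ is a basis, and both are equal to $h+\one_e-\one_g$.

\ref{it:product} As $h(A)=h'(A)$, either the two bases agree on $A$, or $h(e)<h'(e)$ for some $e\in A$. In the second case, the element $f$ provided by the exchange axiom lies in $A$ by \ref{it:local}. Replacing $h$ with $h+\one_e-\one_f$ keeps $A$ tight, changes nothing outside $A$, and brings $h$ nearer to $h'$. We repeat this until the two bases agree on $A$.
\end{proof}

\subsection{Hypergraphs and their embedding activities}

Let $\HH=(V,E)$ be a hypergraph. Its bipartite graph $\bip\HH$ has the \emph{violet} nodes $V$, the \emph{emerald} nodes $E$, and an edge $ve$ whenever $v\in e$. We assume that $V\neq\emptyset$ and that $\bip\HH$ is connected. A spanning tree $T$ of $\bip\HH$ \emph{represents} the vector $h\in\Z^E$ given by $h(e)=d_T(e)-1$, where $d_T$ denotes the degree in $T$. These vectors are the \emph{hypertrees} of $\HH$. They form a polymatroid \cite{Kalman}, whose Tutte polynomial is denoted by $\TT_\HH$.

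A \emph{ribbon structure} consists of a cyclic order of the edges at each node of $\bip\HH$. A \emph{node-edge pair} $(u,\varepsilon)$ is a node together with an incident edge. Fix a ribbon structure and one node-edge pair, the \emph{starting pair}. The \emph{tour} of a spanning tree $T$ begins with the starting pair and proceeds as follows. If the current pair is $(u,\varepsilon)$ with $\varepsilon\notin T$, we stay at $u$ and pass to the successor of $\varepsilon$ at $u$. If $\varepsilon\in T$, we move to the other endpoint of $\varepsilon$ and pass to the successor of $\varepsilon$ there. We stop when the starting pair is about to recur. Every node-edge pair occurs exactly once in the tour \cite[Lemma 4.2]{Bernardi}.

\begin{defn}[Jaeger trees \cite{KT}]
Let $\kappa$ be one of the colors emerald and violet. A spanning tree $T$ is a \emph{Jaeger tree of color $\kappa$} if, in the tour of $T$, each edge outside $T$ occurs for the first time together with its endpoint of color $\kappa$.
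\end{defn}

\begin{thm}[{\cite{KT}, see also \cite[Sections 2 and 5]{T}}]
Each hypertree is represented by exactly one emerald Jaeger tree and by exactly one violet Jaeger tree.
\end{thm}

\begin{defn}[Embedding orderings]
The \emph{tour ordering} of a spanning tree $T$ lists the emerald nodes according to their first occurrence as an endpoint of the current edge in the tour of $T$. The \emph{emerald} (respectively, \emph{violet}) \emph{ordering family} assigns to each hypertree the tour ordering of its emerald (respectively, violet) Jaeger tree.
\end{defn}

As noted in \cite[Section 5]{T}, the tour ordering of an emerald Jaeger tree is also the order in which the tour reaches the emerald nodes. Hence the emerald family is the one in the main theorem of \cite{T}. The violet family is denoted there by $<_h^{violet'}$, and it is the subject of \cite[Conjecture 5.2]{T}.

\section{The Tutte polynomial via greedy searches}\label{sec:results}

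\subsection{Lifts and greedy searches}

We first put the relationship between spanning trees and hypertrees in a general form.

\begin{defn}[Lift]
A \emph{lift} of a polymatroid $P\subset\Z^E$ consists of a polymatroid $Q\subset\Z^F$, a surjection $\pi\colon F\to E$ and a vector $t\in\Z^E$ such that $P=\{\bar q: q\in Q\}$, where
\[\bar q(e)=q(\pi^{-1}(e))-t(e).\]
The elements of $Q_h=\{q\in Q:\bar q=h\}$ are the \emph{representatives} of $h\in P$.
\end{defn}

Every polymatroid is a lift of itself. The hypertrees of $\HH$ have the following \emph{graphic lift}: $F$ is the edge set of $\bip\HH$, the bases of $Q$ are the characteristic vectors of the spanning trees, $\pi$ maps each edge to its emerald endpoint, and $t$ is the all-one vector.

A \emph{history} is a sequence $(\varepsilon_1,a_1),\dots,(\varepsilon_j,a_j)$, where $0\leq j<|F|$, the $\varepsilon_i$ are distinct elements of $F$, and some $q\in Q$ has $q(\varepsilon_i)=a_i$ for all $i$. We say that such a $q$ \emph{fits} the history.

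\begin{defn}[Decision rule]
A \emph{decision rule} names, for each history, an element of $F$ that does not occur in it. For $q\in Q$, the rule produces a list $\varepsilon_1,\dots,\varepsilon_{|F|}$ of $F$, in which $\varepsilon_{j+1}$ is the element named for $(\varepsilon_1,q(\varepsilon_1)),\dots,(\varepsilon_j,q(\varepsilon_j))$. The ordering of $E$ \emph{induced} by $q$ is the order of first occurrence in $\pi(\varepsilon_1),\dots,\pi(\varepsilon_{|F|})$.
\end{defn}

Decision rules are Courtiel's decision trees \cite{Courtiel}, except that they examine a representative instead of the basis itself.

\begin{defn}[Greedy search]
A \emph{greedy search} is a decision rule together with a ranking (an arbitrary linear order) of the integers for each history. We \emph{run} it on $h\in P$ as follows, starting from the empty history. If the rule names $\varepsilon$ for the current history, we append $(\varepsilon,a)$, where $a$ is the best ranked element of
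\[\{q(\varepsilon): q\in Q_h\text{ fits the current history}\}.\]
After $|F|$ steps, we have specified a representative $q_h\in Q_h$. The ordering family of the search assigns to $h$ the ordering induced by $q_h$.
\end{defn}

The following is our main result.

\begin{thm}\label{thm:main}
Let $P\subset\Z^E$ be a polymatroid, and let $(<_h)_{h\in P}$ be the ordering family of any greedy search on any lift of $P$.
\begin{enumerate}
\item\label{st:partition} The Crapo intervals $C_{<_h}(h)$, $h\in P$, partition $\Z^E$.
\item\label{st:nearest} If $c\in C_{<_h}(h)$, then $h$ is a basis nearest to $c$ in the $\ell_1$-distance.
\item\label{st:polynomial} We have $\sum_{h\in P}\wt_{<_h}(h)=\TT_P(x,y)$.
\end{enumerate}
\end{thm}

Part \eqref{st:partition} is proved in Section \ref{sec:proofs}. It implies the other two parts by the corank-nullity argument of \cite[Section 10]{BKP} and \cite[Section 3]{T}, which we include for completeness.

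\begin{prop}\label{prop:polynomial}
If an ordering family yields a Crapo decomposition, then it satisfies \eqref{st:nearest} and \eqref{st:polynomial} of Theorem \ref{thm:main}.
\end{prop}

\begin{proof}
For $b\in P$ and $c\in\Z^E$, let
\[d^<(b,c)=\sum_{e\in E}\max\{0,c(e)-b(e)\},\qquad d^>(b,c)=\sum_{e\in E}\max\{0,b(e)-c(e)\},\]
and let $d^<(P,c)$ and $d^>(P,c)$ be the minima of these over $b\in P$.

Let $c\in C_{<_h}(h)$, and put $S=\{e:c(e)>h(e)\}$ and $A=\cl_h(S)$. Suppose that $c(f)<h(f)$ for some $f\in A$. Then $h+\one_e-\one_f\in P$ for some $e\in S$, where $e\neq f$, the element $e$ is externally active, and $f$ is internally active. This excludes both $f<_he$ and $e<_hf$, a contradiction. Thus $c\geq h$ on $A$ and $c\leq h$ on $E-A$. As $A$ is tight for $h$, each $b\in P$ satisfies
\[d^<(b,c)\geq c(A)-b(A)\geq c(A)-h(A)=d^<(h,c).\]
The difference $d^>(b,c)-d^<(b,c)=b(E)-c(E)$ is independent of $b$. So $h$ also minimizes $d^>(b,c)$ and the distance $d^<(b,c)+d^>(b,c)$. This proves \eqref{st:nearest}.

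Summing over one Crapo interval at a time, we get the identity of formal power series
\[\sum_{c\in\Z^E}\alpha^{d^>(P,c)}\beta^{d^<(P,c)}
=\sum_{h\in P}\ \sum_{c\in C_{<_h}(h)}\alpha^{d^>(h,c)}\beta^{d^<(h,c)}.\]
The inner sum factors over the coordinates, and it is the value of $\wt_{<_h}(h)$ at $x=\frac1{1-\alpha}$, $y=\frac1{1-\beta}$. These two series are algebraically independent, and the left side does not involve the orderings. Hence $\sum_h\wt_{<_h}(h)$ is the same for all families that yield a Crapo decomposition. By Theorem \ref{thm:BKP} these include the constant families, which proves \eqref{st:polynomial}.
\end{proof}

\subsection{Emerald and violet embedding activities}

Fix a hypergraph, a ribbon structure and a starting pair. They determine a decision rule on the graphic lift, which we call the \emph{tour rule}. Given a history, follow the tour of a spanning tree that fits it, and name the first current edge that does not occur in the history. The choice of the tree does not matter. For this rule, the ordering induced by a spanning tree is its tour ordering.

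To obtain a greedy search, it remains to say at each step whether we prefer to leave the named edge out of the tree or to put it in. For a color $\kappa$, the \emph{$\kappa$-search} prefers to leave it out if the current node has color $\kappa$, and to put it in otherwise. The greedy nature of Jaeger trees was established by K\'alm\'an and T\'othm\'er\'esz \cite{KT,KT2}. Here is a proof of the form that we need, for both colors.

\begin{lemma}\label{lem:Jaeger}
Run on a hypertree $h$, the $\kappa$-search produces the Jaeger tree of color $\kappa$ that represents $h$.
\end{lemma}

\begin{proof}
Let $T$ be this Jaeger tree and $T'$ the result of the search, and suppose that $T\neq T'$. The two tours agree up to the first pair $(u,\varepsilon)$ for which $\varepsilon$ lies in exactly one of the trees. This is the first occurrence of $\varepsilon$. As both trees represent $h$, the search had both options for $\varepsilon$, so $T'$ follows its preference. If $u$ did not have color $\kappa$, we would get $\varepsilon\in T'-T$, contrary to the Jaeger property of $T$. Thus $u$ has color $\kappa$ and $\varepsilon\in T-T'$.

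Let $W_0$ and $W_1$ be the node sets of the components of $T-\varepsilon$, with $u\in W_0$. In the tour of $T$, the pairs whose node is in $W_1$ form a single block that begins right after $(u,\varepsilon)$. Let $\eta=u_0u_1\neq\varepsilon$ be an edge such that $u_0\in W_0$ has color $\kappa$ and $u_1\in W_1$. Then $\eta\notin T$, so $(u_0,\eta)$ precedes $(u_1,\eta)$, and hence it also precedes $(u,\varepsilon)$. Consequently $\eta\notin T'$. As $\varepsilon\notin T'$ too, no edge of $T'$ between $W_0$ and $W_1$ has its endpoint of color $\kappa$ in $W_0$.

Put $W=W_0$ if $\kappa$ is emerald and $W=W_1$ if $\kappa$ is violet. In either case, $W$ contains the emerald endpoint of $\varepsilon$, and every edge of $T'$ whose emerald endpoint is in $W$ has both endpoints in $W$. Therefore
\[\sum_{e\in E\cap W}d_{T'}(e)\leq|W|-1,\qquad\text{while}\qquad\sum_{e\in E\cap W}d_T(e)=(|W|-1)+1.\]
This is impossible, since $T$ and $T'$ represent the same hypertree.
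\end{proof}

Theorem \ref{thm:main} and Lemma \ref{lem:Jaeger} immediately give the following. The emerald case is \cite[Theorems 3.3 and 3.6]{T}, and the violet case settles \cite[Conjecture 5.2]{T}.

\begin{coroll}\label{cor:violet}
For any connected hypergraph $\HH$, any ribbon structure and any starting pair, both the emerald and the violet ordering family yield a Crapo decomposition and satisfy $\sum_h\wt_{<_h}(h)=\TT_\HH(x,y)$.
\end{coroll}

In particular, the violet activities give the interior polynomial $\TT_\HH(x,1)$ and the exterior polynomial $\TT_\HH(1,y)$. Theorem \ref{thm:main} also allows us to choose the preference separately at each node-edge pair, or to replace the tour with any other exploration of the edges, such as a breadth-first search.

\begin{ex}
Take the running example of \cite{T}, with hyperedges $e_0=\{v_0,v_1\}$, $e_1=\{v_0,v_1,v_2\}$, $e_2=\{v_1,v_2\}$ and $e_3=\{v_0,v_2\}$. The cyclic orders of the neighbors are $(e_0,e_1,e_3)$ at $v_0$, $(e_0,e_2,e_1)$ at $v_1$, $(e_1,e_2,e_3)$ at $v_2$ and $(v_0,v_1,v_2)$ at $e_1$. The starting pair is $(v_0,v_0e_0)$. With $z=x+y-1$, the violet Jaeger trees give the following table, whose last column adds up to $\TT_\HH$.
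\[
\begin{array}{c|c|c|c}
(h(e_0),\dots,h(e_3))&\text{edges outside the tree}&\text{ordering}&\text{weight}\\ \hline
(0,0,1,1)&v_0e_0,\ v_0e_1,\ v_2e_1&e_0,e_1,e_3,e_2&y^2z^2\\
(0,1,0,1)&v_0e_0,\ v_0e_1,\ v_1e_2&e_0,e_1,e_3,e_2&xy^2z\\
(0,1,1,0)&v_0e_0,\ v_2e_3,\ v_2e_1&e_0,e_1,e_2,e_3&xy^2z\\
(0,2,0,0)&v_0e_0,\ v_1e_2,\ v_2e_3&e_0,e_1,e_2,e_3&x^2yz\\
(1,0,0,1)&v_1e_2,\ v_1e_1,\ v_0e_1&e_0,e_2,e_1,e_3&x^2yz\\
(1,1,0,0)&v_1e_2,\ v_1e_1,\ v_2e_3&e_0,e_2,e_1,e_3&x^2z\\
(1,0,1,0)&v_2e_3,\ v_2e_1,\ v_1e_1&e_0,e_2,e_3,e_1&x^2z^2
\end{array}
\]
The second and third hypertrees agree on $e_0$ and $e_1$, but their orderings continue differently after these two elements. Thus the search uses more information than the values of $h$ on the hyperedges listed so far.
\end{ex}

\subsection{Admissible ordering families}

We now describe how much information may be used. Two bases $h$ and $h'$ form an \emph{exchange} on $\{f,g\}$ if $f\neq g$ and $h'-h=\pm(\one_f-\one_g)$.

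\begin{defn}[Shielded exchange]
An exchange $h,h'$ on $\{f,g\}$ is \emph{shielded} from $S\subseteq E$ if there is a set $A$, tight for $h$, such that one of the sets $\{f,g\}$ and $S$ is contained in $A$ and the other is disjoint from $A$.
\end{defn}

In this situation $h'(A)=h(A)$, so $A$ is tight for $h'$ as well, and the definition is symmetric in $h$ and $h'$. An exchange shielded from $S$ is shielded from every subset of $S$.

\begin{defn}[Free exchange, $\prec$-class]
Let $\prec$ be a partial order on $E$. An exchange on $\{f,g\}$ is \emph{$\prec$-free} if it is shielded from
\[D_\prec(f,g)=\{e\in E: e\prec f\text{ or }e\prec g\}.\]
The \emph{$\prec$-classes} are the vertex sets of the connected components of the graph on $P$ whose edges are the $\prec$-free exchanges. A union of $\prec$-classes is called \emph{$\prec$-closed}.
\end{defn}

For a $\prec$-free exchange we have $f,g\notin D_\prec(f,g)$, so $f$ and $g$ are incomparable. Also, if $\prec'$ extends $\prec$, then every $\prec'$-free exchange is $\prec$-free, and so every $\prec$-closed set is $\prec'$-closed.

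For $X\subseteq P$ and an ordering $<$, let us write $C_<(X)=\bigcup_{h\in X}C_<(h)$.

\begin{thm}\label{thm:locality}
Let $P\subset\Z^E$ be a polymatroid, $X\subseteq P$, and let $\prec$ be a partial order on $E$. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item\label{it:closed} $X$ is $\prec$-closed.
\item\label{it:invariant} The set $C_<(X)$ is the same for all linear extensions $<$ of $\prec$.
\item\label{it:safe} For any two linear extensions $<$ and $<'$ of $\prec$, the ordering family that uses $<$ on $X$ and $<'$ on $P-X$ yields a Crapo decomposition.
\end{enumerate}
\end{thm}

Given an ordering family and a nonempty set $X\subseteq P$, define the partial order $\prec_X$ by putting $e\prec_Xf$ if $e<_hf$ for all $h\in X$.

\begin{defn}[Admissible family]
An ordering family is \emph{admissible} if no set $X\subseteq P$ with $|X|\geq2$ is a $\prec_X$-class.
\end{defn}

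\begin{thm}\label{thm:admissible}
Every admissible ordering family of a polymatroid $P$ yields a Crapo decomposition, and hence satisfies $\sum_{h\in P}\wt_{<_h}(h)=\TT_P(x,y)$.
\end{thm}

\begin{remark}
An admissible family can be built in stages. We start with $X=P$, and at each stage we know the partial order $\prec_X$ shared by the bases in $X$. We split $X$ into its $\prec_X$-classes and continue with each class separately. Admissibility says that this goes on until only single bases are left. By Theorem \ref{thm:locality}, the splitting step is best possible: if we split a $\prec_X$-class, then some way of completing the orderings fails to yield a Crapo decomposition.
\end{remark}

\section{Proving the existence of the Crapo decomposition}\label{sec:proofs}

In this section we prove Theorems \ref{thm:locality}, \ref{thm:admissible} and \ref{thm:main}, in this order.

\subsection{Two lemmas on intersecting Crapo intervals}

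The first lemma describes the effect of swapping two consecutive elements of an ordering. Its proof uses a familiar exchange argument for separable convex functions, cf.\ \cite{Murota}.

\begin{lemma}\label{lem:swap}
Let the ordering $<'$ be obtained from $<$ by swapping two consecutive elements $f$ and $g$, and let $S$ be the set of elements that precede both. If $C_<(h)\cap C_{<'}(h')\neq\emptyset$, then $h$ and $h'$ are joined by a (possibly empty) sequence of exchanges on $\{f,g\}$, each of which is shielded from $S$.
\end{lemma}

\begin{proof}
Fix $c\in C_<(h)\cap C_{<'}(h')$. For a vector $w\in\R^E$ with positive entries, consider the function
\[\varphi_w(b)=\sum_{e\in E}w(e)\,|c(e)-b(e)|\]
on $P$. If $b$ minimizes $\varphi_w$ and $w(s)<w(e)$, then
\begin{equation}\label{eq:minimizer}
\begin{split}
c(e)>b(e)&\ \Longrightarrow\ b+\one_e-\one_s\notin P,\\
c(e)<b(e)&\ \Longrightarrow\ b-\one_e+\one_s\notin P,
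\end{split}
\end{equation}
since either move would decrease $\varphi_w$ by at least $w(e)-w(s)$. Hence if $w$ is strictly increasing along $<$, then every minimizer $b$ has $c\in C_<(b)$, and so $b=h$ by Theorem \ref{thm:BKP}. Likewise, if $w$ is strictly increasing along $<'$, then the minimizer is $h'$.

Now fix a positive $w$ that is strictly increasing along $<$, except that $w(f)=w(g)$. It is a limit of vectors of either of the above kinds, so both $h$ and $h'$ minimize $\varphi_w$.

Let $b\neq h'$ be a minimizer. Choose $e$ with $b(e)<h'(e)$. The exchange axiom gives an element $e'$ with $b(e')>h'(e')$ such that $b'=b+\one_e-\one_{e'}$ and $b''=h'-\one_e+\one_{e'}$ are bases. By the convexity of the absolute value, applied in the coordinates $e$ and $e'$,
\[\varphi_w(b')+\varphi_w(b'')\leq\varphi_w(b)+\varphi_w(h').\]
Thus $b'$ is also a minimizer, and it is nearer to $h'$ than $b$ is. Starting from $b=h$ and repeating this step, we arrive at $h'$. So it suffices to show that $\{e,e'\}=\{f,g\}$ and that the exchange $b,b'$ is shielded from $S$.

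We have $0=\varphi_w(b')-\varphi_w(b)=\pm w(e)\pm w(e')$. It follows that $w(e)=w(e')$, that is, $\{e,e'\}=\{f,g\}$. Moreover, one of the two signs is negative, which leaves two cases.

Case 1: $c(e)>b(e)$. The set $\cl_b(\{e\})$ is tight for $b$ by Lemma \ref{lem:tight}, and it contains $e$ and $e'$. It is disjoint from $S$ by the first line of \eqref{eq:minimizer}.

Case 2: $c(e')<b(e')$. The set $\cl_b(S)$ is tight for $b$ and contains $S$. By the second line of \eqref{eq:minimizer}, applied to $e'$, it does not contain $e'$. As $b+\one_e-\one_{e'}\in P$, by tightness it does not contain $e$ either.

In both cases, the exchange is shielded from $S$.
\end{proof}

The second lemma goes in the opposite direction.

\begin{lemma}\label{lem:overlap}
Let $h,h'$ be an exchange that is shielded from $S$. The two elements on which $h$ and $h'$ differ can be labeled $a$ and $a'$ so that the following holds. If all the predecessors of $a$ in an ordering $<$ and all the predecessors of $a'$ in an ordering $<'$ belong to $S$, then $C_<(h)\cap C_{<'}(h')\neq\emptyset$.
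\end{lemma}

\begin{proof}
Write $h'=h+\one_f-\one_g$, and let $A$ be a set as in the definition of a shielded exchange. Recall that $A$ is tight for both bases.

If $f,g\in A$ and $S\cap A=\emptyset$, put $a=f$ and $a'=g$. Tightness gives $f\in\Ext_<(h)$ and $g\in\Ext_{<'}(h')$. So both intervals contain $h+\one_f=h'+\one_g$.

If $S\subseteq A$ and $f,g\notin A$, put $a=g$ and $a'=f$. Now tightness gives $g\in\Int_<(h)$ and $f\in\Int_{<'}(h')$. So both intervals contain $h-\one_g=h'-\one_f$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:locality} and \ref{thm:admissible}}

\begin{proof}[Proof of Theorem \ref{thm:locality}]
\ref{it:closed}$\Rightarrow$\ref{it:invariant}: Any two linear extensions of $\prec$ are joined by a sequence of linear extensions in which each step swaps two consecutive elements. (While the first ordering differs from the second, swap two of its consecutive elements that the second one lists in the opposite order.) So let $<$ and $<'$ be linear extensions that differ by one swap, and let $f$, $g$ and $S$ be as in Lemma \ref{lem:swap}. Then $D_\prec(f,g)\subseteq S$.

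Let $c\in\Z^E$. By Theorem \ref{thm:BKP}, there are unique bases $h$ and $h'$ with $c\in C_<(h)$ and $c\in C_{<'}(h')$. By Lemma \ref{lem:swap}, they are in the same $\prec$-class. Hence $c\in C_<(X)$ if and only if $c\in C_{<'}(X)$.

\ref{it:invariant}$\Rightarrow$\ref{it:safe}: By Theorem \ref{thm:BKP}, the intervals $C_<(h)$, $h\in X$, partition $C_<(X)$, and the intervals $C_{<'}(h)$, $h\in P-X$, partition the complement of $C_{<'}(X)=C_<(X)$.

\ref{it:safe}$\Rightarrow$\ref{it:closed}: Suppose that $h\in X$ and $h'\in P-X$ form a $\prec$-free exchange on $\{f,g\}$. Let $S=D_\prec(f,g)$, and label $\{f,g\}=\{a,a'\}$ as in Lemma \ref{lem:overlap}. The set $S$ avoids $a$ and $a'$, and it contains every $\prec$-predecessor of every element of $S\cup\{a,a'\}$. Thus $\prec$ has a linear extension $<$ that starts with the elements of $S$ followed by $a$, and another one, $<'$, that starts with the elements of $S$ followed by $a'$. By Lemma \ref{lem:overlap}, the intervals $C_<(h)$ and $C_{<'}(h')$ intersect, so \ref{it:safe} fails.
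\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:admissible}]
We prove the following by induction on $|X|$: if a nonempty set $X\subseteq P$ is $\prec_X$-closed and $<$ is a linear extension of $\prec_X$, then the intervals $C_{<_h}(h)$, $h\in X$, partition $C_<(X)$. The case $X=P$ gives the Crapo decomposition, and then Proposition \ref{prop:polynomial} gives the polynomial.

If $X=\{h\}$, then $<$ is equal to $<_h$ and there is nothing to prove. If $|X|\geq2$, then by admissibility, $X$ is the union of distinct $\prec_X$-classes $X_1,\dots,X_m$ with $m\geq2$. The partial order $\prec_{X_i}$ extends $\prec_X$, so $X_i$ is $\prec_{X_i}$-closed. Let $<_i$ be a linear extension of $\prec_{X_i}$. By induction, the intervals $C_{<_h}(h)$, $h\in X_i$, partition $C_{<_i}(X_i)$. Both $<_i$ and $<$ extend $\prec_X$, so Theorem \ref{thm:locality} gives $C_{<_i}(X_i)=C_<(X_i)$. Finally, the sets $C_<(X_1),\dots,C_<(X_m)$ partition $C_<(X)$ by Theorem \ref{thm:BKP}.
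\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

For orderings that are built from the smallest element upwards, admissibility can be checked one exchange at a time.

\begin{lemma}\label{lem:prefix}
Suppose that an ordering family has the following property. Whenever $h,h'$ is an exchange, the orderings $<_h$ and $<_{h'}$ start with the same sequence $e_1,\dots,e_k$ (where $0\leq k<|E|$), and the exchange is shielded from $\{e_1,\dots,e_k\}$, the two orderings also have the same $(k+1)$st element. Then the family is admissible.
\end{lemma}

\begin{proof}
Suppose that $X$ is a $\prec_X$-class with $|X|\geq2$. Let $e_1,\dots,e_k$ be the longest common initial segment of the orderings $<_h$, $h\in X$, and put $S=\{e_1,\dots,e_k\}$. Let $h,h'\in X$ form a $\prec_X$-free exchange on $\{f,g\}$; there is at least one such exchange. The elements $f$ and $g$ are incomparable in $\prec_X$, whereas each element of $S$ is comparable to all other elements. Thus $f,g\notin S$, and it follows that $k<|E|$ and $S\subseteq D_{\prec_X}(f,g)$. So the exchange is shielded from $S$, and $<_h$ and $<_{h'}$ have the same $(k+1)$st element. Since $X$ is connected by such exchanges, the $(k+1)$st element is the same throughout $X$. This contradicts the choice of $k$.
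\end{proof}

The last ingredient says that a shielded exchange cannot be detected from the coordinates of a lift that lie over $S$.

\begin{lemma}\label{lem:lift}
Fix a lift of $P$, and let $h,h'$ be an exchange shielded from $S$. There is a set $B$ with $S\subseteq B\subseteq E$ such that for any $q\in Q_h$ and $q'\in Q_{h'}$, interchanging the restrictions of $q$ and $q'$ to $\pi^{-1}(B)$ turns $q$ into an element of $Q_h$ and $q'$ into an element of $Q_{h'}$. In particular,
\begin{equation}\label{eq:restrictions}
\{q|_{\pi^{-1}(S)}: q\in Q_h\}=\{q'|_{\pi^{-1}(S)}: q'\in Q_{h'}\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $A$ be as in the definition of a shielded exchange, and let $B$ be the one of $A$ and $E-A$ that avoids the two exchanged elements. Then $S\subseteq B$, and $h$ and $h'$ agree on $B$. Each $r\in Q$ satisfies $r(\pi^{-1}(A))=\bar r(A)+t(A)$. Since $A$ is tight for $h$ and $h'$, the set $\pi^{-1}(A)$ is tight for $q$ and $q'$ in the polymatroid $Q$. By Lemma \ref{lem:tight}\ref{it:product}, both new vectors belong to $Q$. The one obtained from $q$ represents the vector that agrees with $h'$ on $B$ and with $h$ on $E-B$, which is $h$ itself. Similarly, the other one represents $h'$.
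\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We verify the hypothesis of Lemma \ref{lem:prefix}. Suppose that $<_h$ and $<_{h'}$ both start with $e_1,\dots,e_k$, where $k<|E|$, and that $h,h'$ is an exchange shielded from $S=\{e_1,\dots,e_k\}$. Run the search on $h$ and on $h'$ in parallel.

Assume that the two runs have produced the same history so far, and that this history involves only elements of $\pi^{-1}(S)$. This is true at the start. The rule then names the same element $\varepsilon$ in both runs, with the same ranking. If $\pi(\varepsilon)\in S$, then by \eqref{eq:restrictions} the same values are available for $\varepsilon$ in both runs. So the same value is chosen, and our assumption holds for one more step. It follows that the first element $\varepsilon$ with $\pi(\varepsilon)\notin S$ is the same in the two runs. Its image $\pi(\varepsilon)$ is the $(k+1)$st element of both $<_h$ and $<_{h'}$.

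Hence the family is admissible, and the theorem follows from Theorem \ref{thm:admissible} and Proposition \ref{prop:polynomial}.
\end{proof}

\section{Other systems of representatives}\label{sec:representatives}

In a greedy search, the representatives are adapted to the decision rule. Some condition on the representatives is necessary, even for the tour rule.

\begin{ex}
Let $\HH$ have the hyperedges $e=\{r,v,v'\}$, $f=\{v,v'\}$ and $g=\{v,v'\}$. Take the cyclic orders $(e,f,g)$ at $v$ and $(e,g,f)$ at $v'$, any cyclic order at $e$, and the starting pair $(r,re)$. The hypertrees are $(2,0,0)$, $(1,1,0)$ and $(1,0,1)$, and $\TT_\HH=x^2z+xyz+yz^2$ with $z=x+y-1$. Represent $(2,0,0)$ arbitrarily, $(1,1,0)$ by a tree containing $ve$, and $(1,0,1)$ by a tree containing $v'e$. The last two tour orderings are $e,f,g$ and $e,g,f$. The sum of the weights is then $x^2z+2xyz\neq\TT_\HH$.
\end{ex}

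We can say exactly which representatives work for all decision rules at once. Fix a lift of $P$. Call a system of representatives $q_h\in Q_h$, $h\in P$, \emph{coherent} if $q_h$ and $q_{h'}$ agree on $\pi^{-1}(S)$ whenever $h,h'$ is an exchange shielded from $S$.

\begin{prop}\label{prop:coherent}
The orderings induced by a system of representatives yield a Crapo decomposition for every decision rule if and only if the system is coherent.
\end{prop}

\begin{proof}
Let the system be coherent, and let $h,h'$ be an exchange shielded from $S$. Any decision rule produces the same list for $q_h$ and $q_{h'}$ up to and including the first element outside $\pi^{-1}(S)$. So Lemma \ref{lem:prefix} and Theorem \ref{thm:admissible} apply.

Conversely, let $h,h'$ be an exchange shielded from $S$, and suppose that $q_h(\varepsilon)\neq q_{h'}(\varepsilon)$ for some $\varepsilon\in\pi^{-1}(S)$. Take $a$ and $a'$ as in Lemma \ref{lem:overlap}. Choose a decision rule that names $\varepsilon$ first. Next, let it name an element of $\pi^{-1}(a)$ if the value was $q_h(\varepsilon)$, and an element of $\pi^{-1}(a')$ otherwise. By Lemma \ref{lem:overlap}, the Crapo intervals of $h$ and $h'$ intersect.
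\end{proof}

\begin{coroll}
Let $\ell\colon\R^F\to\R$ be a linear function that has a unique minimizer $q_h$ on each set $Q_h$. For any decision rule, the orderings induced by the vectors $q_h$ yield a Crapo decomposition and the polynomial $\TT_P$. In particular, for generic costs on the edges of $\bip\HH$, Corollary \ref{cor:violet} remains true if the Jaeger trees are replaced with the cheapest representing trees.
\end{coroll}

\begin{proof}
Let $h,h'$ be an exchange shielded from $S$. Lemma \ref{lem:lift} turns $q_h$ and $q_{h'}$ into vectors $r\in Q_h$ and $r'\in Q_{h'}$ with $r+r'=q_h+q_{h'}$. As $\ell(r)\geq\ell(q_h)$ and $\ell(r')\geq\ell(q_{h'})$, both inequalities are equalities. Thus $r=q_h$, which shows that $q_h$ and $q_{h'}$ agree on $\pi^{-1}(S)$. Now apply Propositions \ref{prop:coherent} and \ref{prop:polynomial}.
\end{proof}

\section{Courtiel's activities and the limits of admissibility}\label{sec:Courtiel}

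\subsection{Two-sided decision rules}

Consider a decision rule on $P$ itself, so that $F=E$ and the rule reads the values of the basis $h$. Mark each history as \emph{front} or \emph{back}. We build $<_h$ by filling $|E|$ positions: the element just named goes to the first vacant position if the current history is marked front, and to the last vacant position otherwise. We call this a \emph{two-sided decision rule}.

In Courtiel's definition, an element is active if it cannot be exchanged with an element that is examined later. So if every mark is back, we obtain his $\Delta$-activities \cite{Courtiel}, in the polymatroid version of \cite[Section 6]{T}. On the other hand, the activities of a graph that were used in \cite[Section 6]{T} to refute Courtiel's conjecture come from a rule in which every mark is front.

\begin{prop}\label{prop:two_sided}
The ordering family of a two-sided decision rule is admissible.
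\end{prop}

\begin{proof}
Let $X\subseteq P$ with $|X|\geq2$. Apply the rule to all the bases in $X$ until it first names an element $e$ on which they do not all agree. The element $e$ and the elements named before it have the same positions in all the orderings $<_h$, $h\in X$. The remaining elements all come after $e$ or all come before $e$, according to the current mark. Hence $e$ is comparable in $\prec_X$ to every other element, and so no $\prec_X$-free exchange changes the value at $e$. Therefore $X$ is not a $\prec_X$-class.
\end{proof}

\subsection{Crapo decompositions that are not admissible}

Courtiel conjectured that all Crapo decompositions of a graph come from $\Delta$-activities. Since admissible families account for the counterexamples in \cite{T}, one might hope that the conjecture becomes true with admissible families in place of $\Delta$-activities. We close by showing that it does not.

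Let $P_n$ be the graphic matroid of a path with $n\geq1$ edges in which the $i$th edge is replaced with two parallel edges $f_i$ and $g_i$. Its bases $h_u$ are indexed by $u\in\{0,1\}^n$, where $h_u(f_i)=1-u_i$ and $h_u(g_i)=u_i$. Given an ordering family, put $\sigma_i(u)=0$ if $f_i$ precedes $g_i$ in the ordering of $h_u$, and $\sigma_i(u)=1$ otherwise.

\begin{prop}\label{prop:cube}
An ordering family of $P_n$ yields a Crapo decomposition if and only if
\begin{equation}\label{eq:USO}
\text{for all $u\neq u'$ there is an $i$ with $u_i\neq u'_i$ and $\sigma_i(u)=\sigma_i(u')$.}
\end{equation}
For $n=3$, one of these decompositions is not given by any admissible family.
\end{prop}

\begin{proof}
Every exchange of $P_n$ is on one of the pairs $\{f_i,g_i\}$. Hence the Crapo interval of $h_u$ is a product of $n$ half-planes, of which the $i$th one is given by the following table.
\[
\begin{array}{c|cc}
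&u_i=0&u_i=1\\ \hline
\sigma_i(u)=0&c(g_i)\leq0&c(g_i)\geq1\\
\sigma_i(u)=1&c(f_i)\geq1&c(f_i)\leq0
\end{array}
\]
Two distinct entries describe disjoint half-planes exactly if they are in the same row. So \eqref{eq:USO} says that the intervals are pairwise disjoint. Whether $c$ lies in an interval depends only on the set of positive coordinates of $c$. There are $4^n$ such sets, and each of the $2^n$ intervals accounts for $2^n$ of them. Thus pairwise disjoint intervals also cover $\Z^E$.

Let $n=3$, read the indices modulo $3$, and take a family with $\sigma_i(u)=u_{i+1}(1-u_{i+2})$. We check \eqref{eq:USO}. If $u$ and $u'$ differ only at $i$, then $\sigma_i(u)=\sigma_i(u')$. If they differ exactly at $i$ and $i+1$, then $\sigma_i$ vanishes on both when $u_{i+2}=1$, and $\sigma_{i+1}$ vanishes on both when $u_{i+2}=0$. If they differ everywhere, choose $i$ with $u_{i+1}=u_{i+2}$; then $\sigma_i$ vanishes on both.

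By the table, any family with the same Crapo intervals has the same functions $\sigma_i$. None of these is constant, so for $X=P_3$, the elements $f_i$ and $g_i$ are incomparable in $\prec_X$ for each $i$. The set $\{f_i,g_i\}$ is tight for every basis, and it is disjoint from $D_{\prec_X}(f_i,g_i)$. Hence all exchanges are $\prec_X$-free, $X$ is a $\prec_X$-class, and the family is not admissible.
\end{proof}

\begin{remark}
Condition \eqref{eq:USO} is the criterion of Szab\'o and Welzl \cite{SW} for the map $u\mapsto u+\sigma(u)$ (modulo $2$) to record the outgoing edges in a \emph{unique sink orientation} of the $n$-cube, that is, an orientation in which every face has exactly one sink. Our example uses the well-known fact that such an orientation need not have a coordinate direction in which all edges point the same way. A classification of all Crapo decompositions, which we do not attempt, would therefore have to include a classification of unique sink orientations.
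\end{remark}

\end{document}
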